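\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Orth}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Simple lattices of signature $(2,2)$ and free algebras of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Wang and Williams on free algebras of modular forms for simple lattices to signature $(2,2)$, the case they left open. For every simple lattice of this signature except the one of determinant $17$, the modular forms of rational weight for the maximal reflection group form a free algebra. For the reflection subgroup of the discriminant kernel the algebra is free in exactly $53$ cases, and we find the weights of the generators. Along the way we show that there are $70$ simple lattices of signature $(2,2)$, three more than the published count.
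\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(L,Q)$ be an even lattice of signature $(n,2)$. The obstructions to realizing a Heegner divisor by a Borcherds product are the cusp forms of weight $1+n/2$ for the dual Weil representation, and $L$ is \emph{simple} if there are none. Write $\Orth_r(L)$ and $\tO_r(L)$ for the reflection subgroups of $\Orth^+(L)$ and of the discriminant kernel $\tO^+(L)$. For simple lattices with $3\le n\le10$, Wang--Williams \cite{WW} proved that $M_*(\Orth_r(L))$ is always free, and that $M_*(\tO_r(L))$ is free in all but five cases. There are no free algebras for $n>10$ \cite{VS}.

The case $n=2$, where Koecher's principle can fail, was left open in \cite{WW}, and we settle it here. Let $K_D$ be the quadratic order of discriminant $D>0$ with its norm form. A \emph{root} is a vector $r\in L$ with $Q(r)=1$.

\begin{theorem}\label{main}
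Let $L$ be a simple lattice of signature $(2,2)$.
\begin{itemize}
\item[(i)] The algebra $M_*(\Orth_r(L))$ is free if and only if $L\not\cong U\oplus K_{17}$.
\item[(ii)] The algebra $M_*(\tO_r(L))$ is free if and only if $L$ contains a root and is none of the six lattices
$$U\oplus K_{17},\qquad U\oplus K_{12}(-1),\qquad U\oplus K_D(2)\quad(D=5,8,12,16).$$
In these $53$ cases the generators have the weights in Tables \ref{tab1} and \ref{tab2}, and the algebra is also free for the reflection subgroup of every group between $\tO^+(L)$ and $\Orth^+(L)$.
\end{itemize}
\end{theorem}

The statement uses two conventions, which are made precise in \S\ref{sec:prelim}. First, if $L$ contains an isotropic plane then the boundary of the modular variety is a divisor. We count the transvections, which fix a boundary curve pointwise, as reflections. Without them the reflection group can have infinite index (Remark \ref{rk:thin}). Second, we allow rational weights; half-integral weights already occur in \cite{WW}. The forms of integral weight in (ii) make up a free algebra exactly when the three listed weights are integers. We do not tabulate the weights in (i).

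Our method is the Jacobian criterion of Aoki--Ibukiyama \cite{AI} and Wang \cite{Wan}, with a boundary condition that replaces Koecher's principle. As in \cite{WW}, algebraic independence comes from restricting to a divisor. In dimension two this only requires knowing which divisors pass through one cusp, so no Fourier coefficients of the generators are needed. The lattice $U\oplus K_{17}$ is excluded by an inequality between orbifold Chern numbers.

Several cases of small discriminant are classical. They are contained in, or closely related to, the work of Gundlach \cite{Gu}, Hammond, Hirzebruch \cite{Hi}, van der Geer and Zagier on $\QQ(\sqrt d)$ for $d=2,3,5,6,13$; see \cite{vdG}. Stuken \cite{St} studied which algebras of symmetric Hilbert modular forms can be free, and Li--Wang \cite{LW} recently proved that there are finitely many free algebras for $n\ge3$. The surfaces attached to the lattices $U\oplus[1,m]$ below are quotients of the modular diagonal quotient surfaces of \cite{KS}. Rings of elliptic modular forms of rational weight, like those in \S\ref{sec:quadric}, appear in \cite{BKMS,Ib}.

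Bruinier--Ehlen--Freitag \cite{BEF} count $67$ simple lattices of signature $(2,2)$, of which $24$ have Witt rank one and $43$ have Witt rank two. We find $26$ and $44$. We therefore use only their classification of the \emph{maximal} simple lattices, and derive the full list from it in \S\ref{sec:list}.

In Table \ref{tab2}, $[a,m]$ is $\ZZ^2$ with the form $ax^2+mxy$. Thus $[0,m]=U(m)$, $[1,m]=K_{m^2}$ and $[2,8]=K_{16}(2)$. The lattice $L_{16}$ is $\ZZ[\omega]+2M_2(\ZZ)$ with the determinant form, where $\omega\in\SL_2(\ZZ)$ has order three.

\begin{table}[htbp]
\caption{The simple lattices of Witt rank one and the weights of the generators of $M_*(\tO_r(L))$.}\label{tab1}
\renewcommand\arraystretch{1.2}
\[\begin{array}{cc|cc|cc}
\hline
U\oplus K_5&2,5,6&U\oplus K_{33}&\frac12,\frac12,1&U(3)\oplus K_{12}&1,1,1\\
U\oplus K_8&2,2,3&U\oplus K_{45}&1,1,2&U(2)\oplus K_{32}&\frac12,\frac12,1\\
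U\oplus K_{12}&1,3,4&U\oplus K_{48}&\frac12,1,\frac32&U\oplus K_{17}&\text{not free}\\
U\oplus K_{13}&1,2,2&U\oplus K_{60}&1,1,1&U\oplus K_{12}(-1)&\text{not free}\\
U\oplus K_{20}&\frac12,\frac32,2&U\oplus K_{96}&\frac12,\frac12,1&U\oplus K_5(2)&\text{not free}\\
U\oplus K_{21}&1,2,3&U(2)\oplus K_5&2,2,3&U\oplus K_8(2)&\text{not free}\\
U\oplus K_{24}&1,1,2&U(5)\oplus K_5&1,1,1&U\oplus K_{12}(2)&\text{not free}\\
U\oplus K_{28}&1,1,1&U(2)\oplus K_8&1,1,1&U(2)\oplus K_5(2)&\text{no roots}\\
U\oplus K_{32}&\frac12,\frac32,2&U(2)\oplus K_{12}&1,1,2&&\\
\hline
\end{array}\]
\end{table}

\begin{table}[htbp]
\caption{The simple lattices of Witt rank two and the weights of the generators of $M_*(\tO_r(L))$.}\label{tab2}
\renewcommand\arraystretch{1.2}
\[\begin{array}{cc|cc|cc}
\hline
2U&4,6,12&U(3)\oplus[1,3]&1,1,1&U\oplus[1,7]&\frac27,\frac37,1\\
U\oplus U(2)&2,4,4&U(4)\oplus[1,2]&1,1,1&U\oplus[1,8]&\frac12,\frac12,\frac32\\
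U\oplus U(3)&1,3,3&U(4)\oplus[1,4]&\frac12,\frac12,\frac12&U(2)\oplus[1,4]&1,1,1\\
U\oplus U(4)&1,2,2&L_{16}&2,2,3&U\oplus[2,8]&\text{not free}\\
U\oplus U(5)&1,1,2&U\oplus[1,2]&2,4,6&2U(2)&\text{no roots}\\
U\oplus U(6)&1,1,1&U\oplus[1,3]&1,3,4&2U(3)&\text{no roots}\\
U\oplus U(7)&\frac12,\frac12,\frac32&U\oplus[-1,3]&1,2,2&2U(4)&\text{no roots}\\
U\oplus U(8)&\frac12,\frac12,1&U\oplus[1,4]&1,2,3&2U(5)&\text{no roots}\\
U\oplus U(9)&\frac13,\frac13,1&U\oplus[-1,4]&\frac12,\frac32,2&U(2)\oplus U(4)&\text{no roots}\\
U\oplus U(10)&\frac13,\frac13,\frac23&U\oplus[1,5]&\frac15,\frac65,2&U(2)\oplus U(6)&\text{no roots}\\
U\oplus U(12)&\frac14,\frac14,\frac12&U\oplus[2,5]&\frac35,\frac45,1&U(2)\oplus U(8)&\text{no roots}\\
U\oplus[2,4]&1,1,2&U\oplus[2,6]&\frac13,\frac23,\frac23&U(3)\oplus U(6)&\text{no roots}\\
U\oplus[4,8]&\frac14,\frac14,1&U\oplus[-2,6]&\frac13,1,\frac43&U(2)\oplus[2,4]&\text{no roots}\\
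U\oplus[3,9]&\frac13,\frac13,\frac13&U\oplus[3,6]&\frac12,1,\frac32&U(2)\oplus[2,6]&\text{no roots}\\
U(2)\oplus[1,2]&2,2,2&U\oplus[1,6]&1,1,2&&\\
\hline
\end{array}\]
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Orthogonal modular forms}

Identify $L\otimes\RR$ with $M_2(\RR)$ so that $Q=\det$. The symmetric domain is $\HH^2$, and its affine cone $\cA$ consists of the nonzero multiples of the matrices $\sm{\tau_1}{-\tau_1\tau_2}{1}{-\tau_2}$. A pair $(g,h)\in\SL_2(\RR)^2$ acts by $X\mapsto gXh^{-1}$, which is the usual action on $\HH^2$. If $\det X>0$ then $X^\perp$ is the curve $\tau_1=X\tau_2$. The reflection $\sigma_1$ in the identity matrix swaps $\tau_1$ and $\tau_2$, and
\begin{equation}\label{eq:refl}
\sigma_X=(X,X^{-1})\circ\sigma_1\qquad\text{if }\det X=1.
\end{equation}
The reflections in $\tO^+(L)$ are those in the roots of $L$.

A \emph{transvection} is an element $(u,1)$ or $(1,u)$ of $\Orth^+(L)$ with $u\neq1$ unipotent. Transvections exist only in Witt rank two. For $\Gamma\le\Orth^+(L)$ of finite index, $\Gamma_r$ denotes the subgroup generated by its reflections and transvections.

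Let $\hat\cA$ be the universal cover of $\cA$, and let $\hat\Gamma$ be the group of all lifts of elements of $\Gamma$. A reflection has a \emph{canonical lift}, the one with fixed points. So does a transvection, by lifting the unipotent one-parameter group through it. A \emph{modular form} of weight $k\in\QQ$ is a holomorphic function on $\hat\cA$ that is homogeneous of degree $-k$, invariant under some finite-index subgroup of $\hat\Gamma$, and holomorphic at the boundary. On $\HH^2$ it is a form of parallel weight $k$ with a multiplier system. We define $M_*(\Gamma_r)$ as the ring of modular forms fixed by the canonical lifts of all reflections and transvections in $\Gamma$.

We often use the following observation. Suppose $F$ is an eigenfunction of a canonical lift. For a reflection, $F$ is fixed if it has even order on the mirror. For a transvection $\tau\mapsto\tau+w$, it is fixed if its order in $e^{2\pi i\tau/w}$ is an integer.

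\subsection{The modular Jacobian}

For $F_i\in M_{k_i}(\Gamma_r)$, $i=0,1,2$, let $J(F_0,F_1,F_2)$ be the determinant with rows $(k_iF_i)$, $(\partial_{\tau_1}F_i)$, $(\partial_{\tau_2}F_i)$. It is a cusp form of weight $2+\sum k_i$, and it is nonzero exactly when the $F_i$ are algebraically independent. It changes sign under reflections, so it vanishes on every mirror of $\Gamma$. Along a boundary curve whose transvections in $\Gamma$ are generated by $\tau\mapsto\tau+w$, the $F_i$ are power series in $q=e^{2\pi i\tau/w}$, so $J$ is divisible by $q$. We call these simple zeros, on the mirrors and on the boundary curves, the \emph{forced zeros}.

The next theorem and its proof adapt Theorems 3.5 and 5.1 of \cite{Wan}.

\begin{theorem}\label{jac}
The forms $F_0,F_1,F_2$ freely generate $M_*(\Gamma_r)$ if and only if their Jacobian $J$ has only the forced zeros. In that case their stabilizer in $\hat\Gamma$ is generated by canonical lifts, and $\Gamma_r$ has finite index.
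\end{theorem}
\begin{proof}
Suppose $J$ has only the forced zeros, and let $F\in M_k(\Gamma_r)$ with $k>0$. Let $J_i$ be the Jacobian with $F_i$ replaced by $F$. Then $J_i/J$ is holomorphic on $\HH^2$ and along the boundary curves, hence also at the zero-dimensional cusps. It therefore lies in $M_{k-k_i}(\Gamma_r)$. Cramer's rule gives $kF=\sum k_iF_i\,J_i/J$. Since the $k_i$ are positive and forms of weight $\le0$ are constant, induction shows that $F\in\CC[F_0,F_1,F_2]$.

Conversely, let the $F_i$ be free generators with stabilizer $\Lambda$. By Baily--Borel they identify $\hat\cA/\Lambda$ with the complement in $\CC^3$ of the cone over the boundary. In codimension one, the map $\hat\cA\to\hat\cA/\Lambda$ ramifies only along the mirrors, with index two. At a general point of a boundary divisor, $q$ is a local equation. So $J$ has only the forced zeros. The loops around the images of the mirrors and around the boundary divisors are represented by canonical lifts. These generate $\Lambda$, because the complement of a subset of codimension two in $\CC^3$ is simply connected.
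\end{proof}

\begin{lemma}\label{normal}
Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$. If $M_*(\Gamma'_r)$ is free then so is $M_*(\Gamma_r)$.
\end{lemma}
\begin{proof}
The group $\hat\Gamma$ acts on $M_*(\Gamma'_r)$ through a finite group of graded automorphisms, which is linear on a suitable set of generators. Each canonical lift fixes a hypersurface of $\CC^3$ pointwise, so it acts trivially or as a pseudo-reflection. Apply the Chevalley--Shephard--Todd theorem.
\end{proof}

\begin{lemma}\label{indep}
Let $F_0,F_1,F_2$ be nonzero modular forms, and let $Z=r^\perp$ be a curve through a zero-dimensional cusp $P$. If $F_0(P)\ne0$, $F_2(P)=0$, $F_1|_Z=0$ and $F_2|_Z\ne0$, then the three forms are algebraically independent.
\end{lemma}
\begin{proof}
A weight zero quotient of powers of $F_2$ and $F_0$ is nonconstant on $Z$, so $F_0|_Z$ and $F_2|_Z$ are algebraically independent. An irreducible relation among the three forms would therefore be divisible by the variable $F_1$, which is impossible.
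\end{proof}

\subsection{Borcherds products}

Let $L$ be simple and $r\in L'$, and let $\ell\in(0,1]$ be congruent to $Q(r)$ modulo $\ZZ$. By \cite{Bo,Bo2} there is a function $\Psi(r)$ whose divisor on $\HH^2$ consists of simple zeros on the curves $v^\perp$ with $v\in r+L$ and $Q(v)=\ell$. It is a Borcherds product or a root of one, and it transforms under $\tO^+(L)$ with a multiplier system of finite order. Its divisor passes through the cusp of an isotropic vector $e$ exactly when one of these $v$ is orthogonal to $e$. In particular $J_0:=\Psi(0)$ vanishes exactly on the mirrors of $\tO^+(L)$.

Suppose $L$ has Witt rank one, so that $\Psi(r)$ is a modular form by Koecher's principle. Write $\det L=D_0f^2$, where $D_0$ is the discriminant of a real quadratic field $F$ with character $\chi$. The weight of $\Psi(r)$ is a coefficient of an Eisenstein series of weight two \cite{BK}:
\begin{equation}\label{eq:wt}
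\operatorname{wt}\Psi(r)=\varepsilon\,\kappa\,\ell\,\alpha\prod_{p\nmid\det L}\ \sum_{i=0}^{v_p(\ell)}\Big(\frac{\chi(p)}p\Big)^i,
\qquad \kappa=\frac{D_0}{6f\zeta_F(-1)}\prod_{p\mid f}\Big(1-\frac{\chi(p)}{p^2}\Big)^{-1}.
\end{equation}
Here $\varepsilon=\frac12$ if $2r\in L$ and $\varepsilon=1$ otherwise, and
$$\alpha=\prod_{p\mid\det L}\ \lim_{j\to\infty}p^{-3j}\,\#\{x\in L/p^jL:\ Q(x+r)\equiv\ell \bmod p^j\}.$$
In the cases we need, the limit is reached at $j=1$ for odd $p$ and at $j=3$ for $p=2$. For $D_0=5,8,12,13,17,21,24,28,33,60$ one has $\zeta_F(-1)=\frac1{30},\frac1{12},\frac16,\frac16,\frac13,\frac13,\frac12,\frac23,1,2$.

\section{The $U(N)\oplus K_D$ lattices}\label{sec:hilbert}

In this section $D$ is not a square. Let $e,f$ be the isotropic basis of $U(N)$. For $y\equiv Dx \bmod 2$ put
$$r_{x,y}=\frac{y+x\sqrt D}{2\sqrt D}\in K_D',\qquad Q(r_{x,y})=\frac{Dx^2-y^2}{4D}.$$
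We write $\Psi_{x,y}$, $\Psi^e_{x,y}$, $\Psi^f_{x,y}$ for the products attached to $r_{x,y}$, $r_{x,y}+e/N$, $r_{x,y}+f/N$.

We need two classical forms that do not vanish at the cusp $e$. If $D$ is fundamental, realize $U\oplus K_D$ as the matrices $\sm{\xi}{a/\sqrt D}{b\sqrt D}{\xi'}$ with $\xi\in\cO_F$ and $a,b\in\ZZ$. Its roots lie in the Hilbert modular group generated by $\sm{0}{-1/\sqrt D}{\sqrt D}{0}$ and the translations by $\cO_F/\sqrt D$ (for the generation see \cite{Va}). By \eqref{eq:refl}, every symmetric form with trivial character on this group lies in $M_*(\tO_r(L))$. One such form is Hecke's Eisenstein series $E_2$.

For $D=12,21,24,33,60$ let $M=F(\sqrt{-3})$, and for $D=28$ let $M=F(\sqrt{-1})$. Then $M/F$ is unramified at all finite places. Poisson summation shows that the symmetric series
$$\theta=\sum_{x\in\cO_M}e^{2\pi i(x\bar x\tau_1+(x\bar x)'\tau_2)}$$
satisfies $\theta(-1/D\tau_1,-1/D\tau_2)=-D\tau_1\tau_2\,\theta$. So $\theta$ is such a form of weight one. Both $E_2$ and $\theta$ are inherited by sublattices.

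\begin{table}[htbp]
\caption{Generators for $U(N)\oplus K_D$. The last column gives the factor $\alpha$ of \eqref{eq:wt} for $J_0$, and then for the products in order of first appearance.}\label{tab3}
\renewcommand\arraystretch{1.2}
\[\begin{array}{ccccll}
N&D&\kappa&\operatorname{wt}J_0&F_0,\ F_1,\ F_2&\alpha\\
\hline
1&5&25&15&E_2,\ \Psi_{1,1},\ s_6&\frac65;\ 1\\
1&8&16&9&E_2,\ \Psi_{1,2},\ \Psi_{2,4}/\Psi_{1,2}&\frac98;\ 1,\frac54\\
1&12&12&10&\theta,\ \Psi_{1,2},\ \Psi_{1,0}^2&\frac53;\ \frac32,\frac43\\
1&13&13&7&E_2,\ \Psi_{1,3},\ \Psi_{2,6}/\Psi_{1,3}&\frac{14}{13};\ 1,1\\
1&20&10&6&E_2,\ \Psi_{1,4},\ J(E_2,\Psi_{1,4},\Psi_{1,2})/J_0&\frac65;\ 1,\frac32\\
1&21&\frac{21}2&8&\theta,\ \Psi_{1,3},\ \Psi_{1,1}&\frac{32}{21};\ \frac43,1\\
1&24&8&6&\theta,\ \Psi_{1,4},\ \Psi_{1,2}&\frac32;\ \frac32,1\\
1&28&7&5&\theta,\ \Psi_{1,4},\ \Psi_{2,10}&\frac{10}7;\ 1,1\\
1&32&8&6&\Psi_{1,12},\ \Psi_{1,4},\ \Psi_{1,2}&\frac32;\ \frac12,\frac32,1\\
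1&33&\frac{11}2&4&\theta,\ \Psi_{1,5},\ \Psi_{3,17}&\frac{16}{11};\ 1,1\\
1&45&\frac{15}2&6&\Psi_{0,18},\ \Psi_{1,5},\ \Psi_{1,1}&\frac85;\ \frac23,\frac65,1\\
1&48&6&5&\theta,\ \Psi_{1,6},\ \Psi_{1,2}&\frac53;\ \frac43,1\\
1&60&5&5&\theta,\ \Psi_{1,6},\ \Psi_{1,4}&2;\ 2,1\\
1&96&4&4&\Psi_{1,40},\ \Psi_{1,8},\ \Psi_{1,2}&2;\ \frac32,\frac32,1\\
\hline
2&5&10&9&\Psi^f_{1,1},\ \Psi^e_{1,1},\ \Psi_{1,1}&\frac95;\ 1,1,\frac32\\
5&5&5&5&\Psi^f_{1,1},\ \Psi^e_{1,1},\ \Psi_{1,1}&2;\ 1,1,1\\
2&8&8&5&\Psi^f_{1,2},\ \Psi^e_{1,2},\ \Psi_{1,2}&\frac54;\ 1,1,1\\
2&12&6&6&\Psi^f_{1,2},\ \Psi^e_{1,2},\ \Psi_{1,2}&2;\ 1,1,2\\
3&12&4&5&\Psi^f_{1,2},\ \Psi^e_{1,2},\ \Psi_{1,2}&\frac52;\ \frac32,\frac32,\frac32\\
2&32&4&4&\Psi^f_{1,4},\ \Psi^e_{1,4},\ \Psi_{1,4}&2;\ 1,1,2\\
\hline
\end{array}\]
\end{table}

\begin{theorem}\label{th:hilbert}
For each lattice in Table \ref{tab3}, the forms $F_0,F_1,F_2$ freely generate $M_*(\tO_r(L))$.
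\end{theorem}
\begin{proof}
Formula \eqref{eq:wt} gives the weights in Table \ref{tab1}, and in every row $2+\sum k_i=\operatorname{wt}J_0$. For example, when $D=24$ the product $\Psi_{1,4}$ has weight $8\cdot\frac1{12}\cdot\frac32=1$ and $\Psi_{1,2}$ has weight $8\cdot\frac5{24}\cdot\frac65=2$. By Koecher's principle and Theorem \ref{jac}, it is enough to show that the $F_i$ lie in $M_*(\tO_r(L))$ and are algebraically independent.

A product can vanish on a mirror only if its norm $\ell$ is a rational square. This occurs three times. For $D=12$ the product $\Psi_{1,0}$ is squared. For $D=45$ and $48$ the norms are $\frac19$ and $\frac1{16}$, while the cosets have orders $9$ and $8$, so no root arises. Hence all the $F_i$ are fixed by the reflections.

For $U\oplus K_5$, the form $s_6$ is Gundlach's symmetric cusp form of weight six, and $E_2,s_6,\Psi_{1,1}^2$ are algebraically independent by \cite{Gu}. In the other rows we apply Lemma \ref{indep} at the cusp $e$, with $Z=r^\perp$ for the vector $r$ that defines $F_1$.

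We first check that $F_0(e)\ne0$. This is clear for $E_2$ and $\theta$. For $\Psi^f_{x,y}$, every vector $v$ of the coset has $\latt{v,e}\equiv1\bmod N$. Three rows remain.
\begin{itemize}
\item For $D=45$, a vector of the coset orthogonal to $e$ has norm $0$ or $1$ modulo $3$, whereas $\ell=\frac15$.
\item For $D=32$, such a vector of norm $\frac18$ gives a solution of $2x^2-z^2=1$ with $z\equiv3\bmod8$. But $2$ is not a square modulo such a $z$.
\item For $D=96$ we get $3x^2-2z^2=1$ with $z\equiv5\bmod12$, and $3$ is not a square modulo such a $z$.
\end{itemize}

Now let $D\ne20$. The vector defining $F_2$ has positive norm and is orthogonal to $e$, so $F_2(e)=0$. For the two quotients use the vector $2r+e$ instead. The quotients do not vanish on $Z$ by construction. In the other rows $F_2|_Z\ne0$, because either the norms for $F_1$ and $F_2$ have a non-square ratio, or they are equal and the cosets differ up to sign.

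Finally let $D=20$, so $r=r_{1,4}$. Since $2r\not\equiv\pm r_{1,2}$ modulo $L$, the restrictions of $E_2$ and $\Psi_{1,2}$ to $Z$ are algebraically independent. As $\Psi_{1,4}$ has a simple zero on $Z$, we get $F_2|_Z\ne0$. Now $L\cap r^\perp\cong U\oplus\latt{-2}$ and $F_2$ has weight $\frac32$. So $F_2|_Z$ is an elliptic modular form of weight $3$ for $\SL_2(\ZZ)$ with a multiplier system. Its zeros have total order $\frac14$, and those in $\HH$ contribute a multiple of $\frac16$. Hence $F_2(e)=0$.
\end{proof}

\section{The $U(n)\oplus[a,m]$ lattices and $L_{16}$}\label{sec:split}

We realize $U(n)\oplus[a,m]$ as
$$L=\{X\in M_2(\ZZ):\ X_{21}\equiv0\bmod n,\ \ X_{22}\equiv aX_{11}\bmod m\}.$$
Its dual is spanned by $M_2(\ZZ)$, $\frac1n\sm0100$ and $\frac1m\sm100{-a}$. Let $G_L$ be the group of all $g\in\SL_2(\RR)$ with $(g,1)\in\tO^+(L)$. Writing out the condition $(g-1)L'\subset L$ gives
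\begin{equation}\label{eq:GL}
G_L=\{g\in\SL_2(\ZZ):\ g_{11}\equiv g_{22}\equiv1\bmod\operatorname{lcm}(m,n),\ \ m\mid ag_{12},\ \ mn\mid g_{21}\}.
\end{equation}
For $L_{16}$ the same condition shows that the unipotent elements of $G_L$ are those of $\Gamma(4)$.

For $G\le\SL_2(\ZZ)$ of finite index put $\delta(G)=[\SL_2(\ZZ):\pm G]/12$. A nonzero form of weight $k$ on $G$, with any multiplier system, has $k\,\delta(G)$ zeros on the modular curve $X(G)$.

A reflection interchanges the two factors of $\HH^2$. So if $L$ has a root, then a Jacobian has only the forced zeros as soon as this holds for its restriction to $\HH\times\{\tau_2\}$, for general $\tau_2$. This is our substitute for Koecher's principle.

\subsection{Lattices whose roots form a group}\label{sec:group}

Suppose the roots of $L$ form a group $\Omega\le\SL_2(\ZZ)$. For $P\in X(\Omega)$ define an index $e_P$ as follows. At an interior point it is the order of the stabilizer in $\Omega/\pm1$. At a cusp it is the index, in that stabilizer, of the image of the unipotent elements of $G_L$ fixing the cusp.

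\begin{theorem}\label{th:group}
Suppose $X(\Omega)$ has genus zero and $e_P=1$ outside three points $P_0,P_1,P_2$, whose indices are $e_0,e_1,e_2\ge1$. Then $M_*(\tO_r(L))$ is freely generated in weights $1/(e_i\,\delta(\Omega))$.
\end{theorem}
\begin{proof}
Since $X(\Omega)$ is rational, there is a form $f_i$ on $\Omega$, with a multiplier system of finite order, whose divisor is $P_i/e_i$. It is a root of the product of the discriminant $\Delta$, raised to a suitable power, with a modular function. Its weight is $1/(e_i\delta(\Omega))$.

By \eqref{eq:refl}, $F_i=f_i(\tau_1)f_i(\tau_2)$ is an eigenfunction of all canonical lifts, and its divisor shows that it is fixed by them. If $t$ is a Hauptmodul, then up to a common factor the $F_i^{e_i}$ span the same space as $1$, $t(\tau_1)+t(\tau_2)$, $t(\tau_1)t(\tau_2)$. So their Jacobian is nonzero. For general $\tau_2$, its number of zeros on $X(\Omega)$ is
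$$\sum_i\frac1{e_i}+2\delta(\Omega)=\sum_i\frac1{e_i}-2+\sum_{\text{cusps}}1+\sum_{P\text{ interior}}\Big(1-\frac1{e_P}\Big)=1+\sum_{\text{cusps }P}\frac1{e_P}.$$
This is exactly the number of forced zeros, since the mirrors give the single point $\tau_1=\tau_2$. Apply Theorem \ref{jac}.
\end{proof}

This covers the first nineteen lattices of Table \ref{tab2}. When $n=1$ we first multiply $L$ on the right by $\sm01{-1}0$. This does not change $G_L$, and the roots become the $g\in\SL_2(\ZZ)$ with $g_{21}\equiv-ag_{12}\bmod m$.

For $U\oplus U(m)$ we obtain $\Omega=\Gamma_0(m)$ and $G_L=\Gamma_1(m)$. A cusp of denominator $c\mid m$ has index $\gcd(c,m/c)$. For $m\le10$ and $m=12$, at most two points have index greater than one. In the other cases the roots also form a group of genus zero, and \eqref{eq:GL} gives the following indices.
\[\renewcommand\arraystretch{1.2}
\begin{array}{ccccc}
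L&\Omega&\delta(\Omega)&\text{elliptic points}&\text{cusps}\\
\hline
U\oplus[2,4]&\text{index 2 in }\Gamma_0(2)&\frac12&2,2&1,1\\
U\oplus[4,8]&\text{index 2 in }\Gamma_0(4)&1&&1,1,4,4\\
U\oplus[3,9]&\text{index 3 in }\Gamma_0(3)&1&3,3,3&1,1\\
U(2)\oplus[1,2]&\Gamma_0(2)&\frac14&2&2,2\\
U(3)\oplus[1,3]&\Gamma_0(3)&\frac13&3&3,3\\
U(4)\oplus[1,2]&\Gamma_0(4)&\frac12&&2,2,2\\
U(4)\oplus[1,4]&\Gamma_0(4)&\frac12&&4,4,4\\
L_{16}&\text{index 2 in }\SL_2(\ZZ)&\frac16&3,3&2\\
\hline
U\oplus[2,8]&\text{index 4 in }\Gamma_0(2)&1&2,2,2,2&1,1\\
\hline
\end{array}\]
In the last row the hypothesis of Theorem \ref{th:group} fails, and so does its conclusion.

\begin{theorem}\label{th:28}
For $L=U\oplus[2,8]$ the algebra $M_*(\tO_r(L))$ is not free.
\end{theorem}
\begin{proof}
As above, the four elliptic points give forms $F_1,\dots,F_4$ of weight $\frac12$ without a common zero. After scaling they satisfy $\sum F_i^2=0$. The Jacobian of three of them has $\frac72$ zeros on $X(\Omega)$: the three forced zeros, and a zero of order $\frac12$ at the fourth elliptic point.

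Suppose the algebra is free. Then the $F_i$ define a finite map from $\CC^3$ onto the cone $\sum z_i^2=0$ in $\CC^4$. By Theorem \ref{jac} and the chain rule, the maximal minors of its differential are nonzero multiples of $F_1,\dots,F_4$. So the map is an unramified covering away from the vertex. The punctured cone is simply connected and the cone is normal, so the map is an isomorphism. This is absurd, because the cone is singular.
\end{proof}

\begin{remark}\label{rk:thin}
Let $L=U\oplus U(2)$ and choose a surjection $\varphi:\Gamma_0(2)\to\ZZ$. The homomorphism $(g,h)\mapsto\varphi(g)+\varphi(h)$, $\sigma_1\mapsto0$ kills every reflection in a root, by \eqref{eq:refl}. Without transvections, these reflections therefore generate a group of infinite index.
\end{remark}

\subsection{Lattices for which $G_L$ has genus zero}\label{sec:quadric}

\begin{theorem}\label{th:quadric}
Suppose that $L$ has a root, and that $G_L$ has genus zero, no elliptic elements and only regular cusps. Then $M_*(\tO_r(L))$ is free.
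\end{theorem}
\begin{proof}
Let $x$ be a form of weight $1/\delta(G_L)$ whose only zero on $X(G_L)$ is a simple zero at a cusp. Let $t$ be a Hauptmodul with its pole there, and put $y=tx$. The Wronskian $x^2t'$ has simple zeros at the cusps and no others. The argument of Theorem \ref{jac} in one variable shows that $\CC[x,y]$ is the ring of forms fixed by the canonical lifts of the unipotent elements of $G_L$.

The same holds for the second factor of $\HH^2$. So the forms fixed by all transvections make up the Segre product of two such rings. This is $\CC[z_1,\dots,z_4]/(\mathfrak q)$ for a nondegenerate quadratic form $\mathfrak q$.

A reflection interchanges the two tensor factors of $\CC^4$ and fixes a divisor of the cone, so it acts as an orthogonal reflection. These reflections generate a finite group $W\ne1$, and
$$M_*(\tO_r(L))=\CC[z_1,\dots,z_4]^W/(\mathfrak q).$$
The linear invariants of $W$ span a proper subspace, so $\mathfrak q$ is not a polynomial in them. Thus $\mathfrak q$ can be taken as one of the four basic invariants, and the quotient is a polynomial ring in the other three.
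\end{proof}

This covers the next ten lattices of Table \ref{tab2}. The weights are the remaining degrees of $W$ divided by $\delta(G_L)$. The reflections of $W$ correspond to the roots modulo $\pm G_L$, and the order of $\sigma_X\sigma_Y$ is that of $XY^{-1}$ modulo $\pm G_L$. For $L=U\oplus[a,m]$ this gives:
\[\begin{array}{c|cccccccccc}
a,m&1,2&1,3&-1,3&1,4&-1,4&1,5&2,5&2,6&-2,6&3,6\\
\hline
\delta(G_L)&1/2&1&1&2&2&5&5&3&3&2\\
\text{reflections}&4&6&3&10&6&15&10&3&6&4\\
W&A_1A_2&A_3&3A_1&A_1B_3&A_3&H_3&A_4&3A_1&A_3&A_1A_2
\end{array}\]

\begin{remark}\label{rk:phi}
The generator $\phi$ of weight one for $U\oplus[1,3]$ does not vanish at the cusp $(\infty,\infty)$. Indeed, this cusp lies on the mirrors $\tau_1=\tau_2+j$, so it gives a nonzero isotropic vector of $\CC^4$ orthogonal to a subsystem $A_2\subset A_3$. If the linear invariant $\phi$ vanished on this vector, it would lie on the line orthogonal to $A_2$ in the span of $A_3$. That line is not isotropic.
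\end{remark}

\subsection{The lattices $U\oplus[1,m]$, $m=6,7,8$, and $U(2)\oplus[1,4]$}

Here $G_L$ has positive genus and we use Borcherds products. These may have zeros or poles along the boundary curves. By the Manin--Drinfeld theorem there is a form $u$ on $G_L$ of rational weight, with a multiplier system of finite order, without zeros in $\HH$, and with any prescribed rational orders at the cusps. Since $\sigma_1\in\tO^+(L)$, we can divide $\Psi(r)$ by some $u(\tau_1)u(\tau_2)$ so that it has order zero along every boundary curve. For $r=Y/m$ we call the result $\Phi(Y)$. If $\det Y$ is not a square, it lies in $M_*(\tO_r(L))$.

Let $R$ be the order of integral matrices with $n\mid X_{21}$. By \eqref{eq:GL}, $G_L$ consists of the elements of $\SL_2(\ZZ)$ congruent to $1$ modulo $mR$. Suppose $Y\in R$ has determinant $d<m^2$ prime to $m$. Two matrices of determinant $d$ in $Y+mL$ that are equivalent on the left under $\SL_2(\ZZ)$ are then equivalent under $G_L$. So for general $\tau_2$ the form $\Phi(Y)$ has at most $\sum_{c\mid d}c$ zeros on $X(G_L)$.

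Choose $g,h\in\SL_2(\ZZ)$ with $g\equiv\sm2004\bmod7$ and $h\equiv\sm3003\bmod8$. In the following table $\delta=\delta(G_L)$, $\nu$ is the number of roots modulo $\pm G_L$, and $c$ is the number of cusps of $G_L$. The last column bounds the numbers of zeros of the $F_i$.
\[\renewcommand\arraystretch{1.3}
\begin{array}{cccclc}
L&\delta&\nu&c&F_0,\ F_1,\ F_2&\text{zeros}\\
\hline
U\oplus[1,6]&6&24&12&\phi,\ \Phi\sm1005,\ \Phi\sm100{11}&6,6,12\\
U\oplus[1,7]&14&28&24&\Phi\sm100{13},\ \Phi\big(g\sm1003\big),\ \Phi\big(g\sm5001\big)&14,4,6\\
U\oplus[1,8]&16&48&24&\Phi\big(h\sm1007\big),\ \Phi\sm1007,\ \Phi\sm100{15}&8,8,24\\
U(2)\oplus[1,4]&4&12&8&\Phi\sm1043,\ \Phi\sm1003,\ \Phi\sm1203&4,4,4\\
\hline
\end{array}\]

\begin{theorem}\label{th:four}
In each of these four cases $F_0,F_1,F_2$ freely generate $M_*(\tO_r(L))$.
\end{theorem}
\begin{proof}
Let $P=(g\infty,\infty)$ in the second row and $P=(\infty,\infty)$ in the others. The divisors of $F_1$ and $F_2$ pass through $P$ and have no common component.

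We claim that $F_0(P)\ne0$. In the first row this is Remark \ref{rk:phi}. In the second and third, a component through $P$ would give an integral upper triangular matrix of determinant $13$, respectively $7$, whose first entry is $\pm3$ modulo $m$. This is impossible, since that entry divides the determinant. In the last row, the lower left entry of every matrix in the coset is $4$ modulo $8$.

By Lemma \ref{indep} the Jacobian is nonzero. Its number of zeros on $X(G_L)$ is at most $2\delta$ plus the sum of the last column. In every row this bound equals $\nu+c$, the number of forced zeros. So all the bounds are equalities, which gives the weights in Table \ref{tab2}, and Theorem \ref{jac} applies.
\end{proof}

\section{The remaining cases}

\subsection{The $U\oplus K_{17}$ lattice}

\begin{theorem}\label{th:17}
For $L=U\oplus K_{17}$, neither $M_*(\Orth_r(L))$ nor $M_*(\tO_r(L))$ is free.
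\end{theorem}
\begin{proof}
By Lemma \ref{normal} it suffices to treat $\Orth_r(L)$. The compactified modular variety $X$ of $\Orth^+(L)$ is the symmetric Hilbert modular surface of $F=\QQ(\sqrt{17})$. We use the following facts from \cite{vdG}. The Hilbert modular group has one cusp and four elliptic points of order two. Its only other elliptic points are one of type $(3;1,1)$ and one of type $(3;1,-1)$. The class $\lambda$ of forms of weight one has $\lambda^2=\zeta_F(-1)/2=\frac16$ on $X$.

The mirrors of $\Orth^+(L)$ have norms $1$ and $\frac1{17}$, and by \eqref{eq:wt} the corresponding products have weights $\frac92$ and $\frac12$. Hence the canonical class is $K_X=(2-5)\lambda$, and $K_X^2=\frac32$.

Suppose the algebra is free. Then $X$ is the quotient of a well-formed weighted projective plane $\PP(a,b,c)$ by a finite group acting freely in codimension one. In particular $X$ has quotient singularities and Euler number $3$. Put $e_{\mathrm{orb}}(X)=3-\sum_P(1-1/|\pi_P|)$, where $\pi_P$ is the local fundamental group. Both $K^2$ and $e_{\mathrm{orb}}$ are multiplicative under such covers. On $\PP(a,b,c)$ we have
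$$K^2=\frac{(a+b+c)^2}{abc}\ge3\Big(\frac1a+\frac1b+\frac1c\Big)=3e_{\mathrm{orb}}.$$
Therefore $e_{\mathrm{orb}}(X)\le\frac12$.

Only the cusp and the elliptic points can give singularities of $X$. The cusp contributes less than $1$ to the sum. The two points of order three are fixed by the symmetry. The point of type $(3;1,1)$ then has stabilizer $\ZZ/6$, containing one reflection, and contributes $\frac23$. The other has a stabilizer $S_3$ generated by reflections, so its image is smooth.

The root $1\in K_{17}$ has complement $U\oplus\latt{-34}$, so the image of its mirror is normalized by $X_0(17)/w_{17}$. This curve has five elliptic points of order two. Each of them has a stabilizer $(\ZZ/2)^2$ generated by two reflections, so it maps to a smooth point of $X$ on two branches of mirrors. Thus at least three of the four points of order two have smooth images. The fourth has a stabilizer of order at most four. We obtain
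$$e_{\mathrm{orb}}(X)>3-1-\tfrac23-\tfrac34=\tfrac7{12},$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{th:list} below, $L$ appears in Table \ref{tab1} or \ref{tab2}.

(ii) The $53$ free cases are Theorems \ref{th:hilbert}, \ref{th:group}, \ref{th:quadric} and \ref{th:four}. The statement on intermediate groups follows from Lemma \ref{normal}. Theorems \ref{th:28} and \ref{th:17} give two of the exceptions.

In the other five lattices of Witt rank one, no root is orthogonal to $e$. The Jacobian of free generators would vanish at this cusp, and hence on a curve through it. That curve is not a mirror, contrary to Theorem \ref{jac}.

Finally suppose $L$ has Witt rank two and no roots, and that the algebra is free. Then $\tO_r(L)$ has finite index and preserves each factor of $\HH^2$. Its compactified modular variety therefore maps onto a curve. This is impossible for a weighted projective plane.

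(i) Lemma \ref{normal} gives the result whenever the algebra in (ii) is free. Each lattice without roots is a rescaling of such a lattice, and rescaling does not change $\Orth^+(L)$.

Apart from $U\oplus K_{17}$, five lattices remain. For $L=U\oplus K_D(2)$ put $p=2$, and for $L=U\oplus K_{12}(-1)$ put $p=3$ and $D=12$. The lattice $M=L\cap pL'$, with the form $Q/p$, is isometric to $U(p)\oplus K_D$, and $M\subset L\subset M'$. Hence
$$\tO^+(M)\le\Orth^+(L)\le\Orth^+(M).$$
In all five cases $M_*(\tO_r(M))$ is free by (ii), so Lemma \ref{normal} applies. \qed

\begin{remark}
The modular variety of a simple lattice of signature $(1,2)$ need not even be rational. The lattice $U\oplus\latt{-80}$ is simple, because there are no Jacobi cusp forms of weight $2$ and index $40$. Its modular curve, the full Atkin--Lehner quotient of $X_0(40)$, has genus one.
\end{remark}

\section{The list of simple lattices}\label{sec:list}

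Let $A=L'/L$. Put $g_j=|A|^{-1/2}\sum_{x\in A}e^{2\pi ijQ(x)}$, and let $\psi$ be the function of period one with $\psi(x)=x-\frac12$ on $(0,1]$. In weight two, the dimension formula of \cite[\S3]{BEF} says that the obstruction space has dimension
\begin{equation}\label{eq:dim}
s(A)=\frac d{12}-\frac{\operatorname{Re}g_2}4-\frac{1+\operatorname{Re}g_3+\operatorname{Im}g_3/\sqrt3}6-S+\iota,
\qquad d=|A/\pm1|,\quad S=\sum_{x\in A/\pm1}\psi(Q(x)).
\end{equation}
Here $\iota=\iota(A)$ is the dimension of the space of invariants of the Weil representation. It is zero if $A$ has a nonzero anisotropic primary component. If $A$ has self-dual isotropic subgroups, their characteristic functions span the invariants \cite{NRS}.

By a \emph{quotient} of $A$ we mean a form $H^\perp/H$ with $H$ isotropic, that is, the discriminant form of an even overlattice. Passing to a quotient does not increase $s$. The proof below follows the strategy of \cite{BEF}. Its finitely many evaluations of \eqref{eq:dim} were done by hand.

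\begin{theorem}\label{th:list}
The simple lattices of signature $(2,2)$ are the $70$ lattices in Tables \ref{tab1} and \ref{tab2}.
\end{theorem}
\begin{proof}
These lattices have distinct discriminant forms, which we call \emph{listed}. Each lattice is unique in its genus \cite[Ch.~15, Theorem 21]{CS}.

\emph{The listed forms are simple.} This is clear in level at most $5$. It is also clear for the lattices $U(n)\oplus U(m)$. Their Weil representations are sums of permutation representations whose stabilizers contain the genus zero group $\Gamma(n)\cap\Gamma_1(m)$. Every other lattice in the tables contains one of these or one in Table \ref{tab4}, for which \eqref{eq:dim} is zero. For the two $2$-groups of non-square order in that table we have $\iota=0$: an invariant $v$ is supported on isotropic elements, which are killed by $4$, and satisfies $v(5x)=-v(x)$.

\begin{table}[htbp]
\caption{The terms of \eqref{eq:dim}, with $\eta=i\sqrt3$. In the left half $\iota=0$.}\label{tab4}
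\renewcommand\arraystretch{1.2}
\[\begin{array}{ccccc|cccccc}
L&d&g_2&g_3&S&L&d&g_2&g_3&S&\iota\\
\hline
U\oplus K_{13}&7&-1&1&\frac12&U\oplus K_8(2)&18&2&-1&1&0\\
U\oplus K_{17}&9&1&-1&\frac12&U\oplus K_{12}(2)&26&2&\eta&\frac43&0\\
U\oplus K_{20}&12&0&-1&1&U(2)\oplus K_5(2)&48&4&-1&3&0\\
U\oplus K_{21}&11&-1&-\eta&\frac76&U\oplus[1,5],\ U\oplus[2,5]&13&1&1&\frac32&1\\
U\oplus K_{28}&16&0&1&1&U\oplus[1,6]&20&0&-\eta&\frac83&1\\
U\oplus K_{33}&17&1&-\eta&\frac76&U\oplus[-2,6]&20&2&-\eta&\frac{19}6&2\\
U\oplus K_{45}&23&-1&-\eta&\frac{13}6&U\oplus[1,7]&25&1&1&\frac52&1\\
U\oplus K_{48}&26&0&-\eta&\frac{13}6&U\oplus[1,8]&34&0&1&\frac72&1\\
U\oplus K_{60}&32&0&-\eta&\frac83&U\oplus[2,8]&34&2&1&4&2\\
U\oplus K_{96}&50&0&-\eta&\frac{25}6&U\oplus[4,8]&34&2&1&5&3\\
U(2)\oplus K_5&12&-2&-1&\frac32&U\oplus[3,9]&41&1&3&\frac92&2\\
U(2)\oplus K_{12}&32&0&-\eta&\frac83&U(2)\oplus[2,6]&80&4&\eta&\frac{31}3&5\\
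U(3)\oplus K_{12}&56&0&-3\eta&5&U(3)\oplus[1,3]&41&1&-3\eta&\frac{11}2&2\\
U(2)\oplus K_{32}&72&0&-1&6&U(4)\oplus[1,4]&136&0&1&15&4\\
\hline
\end{array}\]
\end{table}

\emph{There are no others.} We write orthogonal sums by juxtaposition. Let $u_n$ and $v_n$ be $(\ZZ/n)^2$ with the forms $xy/n$ and $(x^2+xy+y^2)/n$. Let $k_D$ and $\bar k_D$ be the discriminant forms of $K_D$ and $K_D(-1)$. Let $\latt{c_1,\dots,c_j}$ be the orthogonal sum of cyclic forms with generators of norms $c_i$, and put $w=\latt{\frac18,\frac78}$.

By \cite[Table 5]{BEF}, an anisotropic form of signature zero with $s=0$ is one of
$$\bar k_{12},\qquad v_2\latt{\tfrac25},\qquad k_D\quad(D=1,5,8,12,13,17,21,24,28,33,60).$$
All of these are listed. Let $A$ be the discriminant form of a simple lattice that is not listed, with $|A|$ minimal. Then $A$ is isotropic and all its proper quotients are listed. Let $p$ be the largest prime for which $A$ has an isotropic subgroup $H$ of order $p$. We show that $s(A)>0$.

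Suppose $p\ge5$ and put $B=H^\perp/H$. The forms $A$ and $B$ have the same $g_2$ and $g_3$. On a coset $x+H$ outside $H^\perp$, the form $Q$ takes each of the values $Q(x)+j/p$ once, and $\sum_j\psi(t+j/p)=\psi(pt)$. Since $s(B)=0$, formula \eqref{eq:dim} becomes
\begin{equation}\label{eq:step}
s(A)=\frac{(p-1)|B|}2\Big(\frac{p+1}{12}-\mu_1-\mu_2\Big)+\iota(A)-\iota(B).
\end{equation}
Here $\mu_1$ is the mean of $\psi(Q)$ on $B$ and $\mu_2$ is the mean of $\psi(pQ)$ on $A\setminus H^\perp$. Both are at most $\frac12$, and $\iota(A)\ge\iota(B)$. This excludes $p\ge11$, since both means equal $\frac12$ only for $A=u_p$, where $\iota(A)>\iota(B)$.

Let $p=5$ or $7$, and suppose $|A|$ is not a square. Then $\mu_1\le\frac19$ by inspection of Table \ref{tab1}, which settles $p=7$. For $p=5$ we can arrange that $\mu_2\le\frac38$. If $A$ is not a $5$-group, this follows by averaging first over the part of order prime to $5$. If $A$ is a $5$-group, it has a cyclic summand of order at least $25$, because $u_5k_5$ is listed. Taking $H$ in that summand gives $\mu_2\le\frac14$.

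Now suppose $|A|$ is a square. If $A$ is a $p$-group of order greater than $p^2$, the same argument applies, with $\mu_1\le\frac9{50}$ for $p=5$ and $\mu_1\le\frac{13}{98}$ for $p=7$. Otherwise minimality leaves $\bar k_{49}$, $u_2u_2u_5$, $wu_5$, the unlisted forms of order $p^2q^2$ with $q<p$ prime, and the forms $u_2C$ with $|C|=5^4$. On each of these \eqref{eq:step} is positive.

For $p=3$ and $p=2$ we go through the Jordan decompositions with at most four generators and discard those with an unlisted proper quotient. For $p=3$, every form that remains is an unlisted member of one of the following families:
\begin{itemize}
\item $u_3B$, $k_9B$, $\bar k_9B$ with $B$ one of the thirteen anisotropic forms above, and the forms obtained from such a $B$ by replacing a summand $\latt{\frac a3}$ by $\latt{\frac a{27}}$;
\item $u_3B$ with $B=u_2k_4,\ v_4,\ w,\ k_{16},\ \bar k_{16},\ u_2k_{12},\ k_{48}$;
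\item $k_9B$ with $B$ listed of order $16$, and $\bar k_9B$ with $B=k_4,\ w,\ u_2k_5,\ k_{20}$;
\item $u_2C$ and $k_4C$ with $C$ listed of order $81$, and $u_6u_6$;
\item $u_3\bar k_9$, $\latt{\frac19,\frac19}$, $\latt{\frac23,\frac1{27}}$, $\latt{\pm\frac1{81}}$, $k_5\latt{\frac1{81}}$, $\latt{\frac14,\frac14,\frac13,\frac13,\frac1{27}}$, $u_3\latt{\frac13,\frac2{27}}$, $k_9\latt{\frac13,\frac2{27}}$, $\latt{\frac13,\frac2{243}}$.
\end{itemize}
For $p=2$ we also discard $u_2v_4$, $u_4v_4$ and $u_2u_2k_5$, which do not come from lattices of rank four. Every form that remains appears in Table \ref{tab5}. On all of these forms, for both primes, \eqref{eq:dim} is positive. This contradiction completes the proof.
\end{proof}

\begin{table}[htbp]
\caption{The candidates for $p=2$.}\label{tab5}
\renewcommand\arraystretch{1.3}
\[\begin{array}{c|l}
\text{odd part}&\text{$2$-part}\\
\hline
0&k_4w,\ u_2\bar k_{16},\ \latt{\frac1{16},\frac3{16}},\ \latt{\frac78,\frac1{32}},\ \latt{\frac14,\frac3{64}},\ \latt{\frac34,\frac1{64}},\ \latt{\frac34,\frac5{64}},\ v_2v_8,\\
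&u_2\latt{\frac18,\frac7{32}},\ u_2k_{64},\ u_{16},\ \latt{\frac1{16},\frac7{64}},\ \latt{\frac18,\frac7{128}},\ \latt{\frac58,\frac3{128}},\ \latt{\frac14,\frac7{256}},\\
&\latt{\frac18,\frac3{16}},\ \bar k_{32},\ u_4k_8,\ u_2\latt{\frac18,\frac7{16}},\ k_4\latt{\frac18,\frac7{16}},\ v_2\latt{\frac14,\frac3{32}},\ v_2\latt{\frac34,\frac5{32}},\\
&\latt{\frac1{16},\frac7{32}},\ \latt{\frac18,\frac7{64}},\ \latt{\frac78,\frac1{64}},\ \latt{\frac14,\frac7{128}}\\
\hline
\latt{\frac13}&u_2\latt{\frac34,\frac34},\ \latt{\frac78,\frac78},\ \latt{\frac34,\frac7{16}},\ \latt{\frac18,\frac5{32}},\ u_2\latt{\frac14,\frac58},\\
&\latt{\frac34,\frac7{32}},\ \latt{\frac58,\frac1{16}},\ \latt{\frac58,\frac5{16}},\ \latt{\frac14,\frac5{128}}\\
\hline
\latt{\frac23}&\latt{\frac18,\frac18},\ \latt{\frac38,\frac78},\ u_4\latt{\frac14,\frac14},\ u_2\latt{\frac14,\frac1{16}},\ \latt{\frac14,\frac14,\frac14,\frac7{16}},\ \latt{\frac14,\frac1{64}},\ \latt{\frac14,\frac5{64}}\\
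\hline
k_5&u_2k_4,\ u_4,\ v_4,\ w,\ k_{16},\ \bar k_{16}\\
\hline
\latt{\frac25}&v_2k_4,\ \latt{\frac18,\frac38}\\
\hline
\text{that of }k_{28}\text{ or }k_{60}&u_2\latt{\frac14,\frac14},\ \latt{\frac18,\frac18},\ \latt{\frac38,\frac78},\ \latt{\frac14,\frac1{16}}\\
\hline
k_{13},k_{17},k_{21},k_{33}&u_2,\ k_4\\
\hline
\end{array}\]
\end{table}

\clearpage
\end{document}
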